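# A short proof of the joint convergence rate for random parabolic evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klioba and Seifert proved that discretizing a random parabolic equation by polynomial chaos, a Galerkin method and an A-stable rational scheme gives an error $O(n^{-\ell}+m^{-p_x}+\tau^{p_t})$. We give a short self-contained proof. One stationary estimate handles randomness and space, and a scalar inequality together with the binomial theorem handles time. The proof also gives more: the chaos term needs no spatial regularity of the initial value, the constant does not depend on the final time, and the step sizes are unrestricted.

## 1. Setting and results

### Parameters

Let $\mu$ be a product probability measure on $U=I_1\times\dots\times I_N$. Each factor has a density proportional to one of the following weights $\omega$, where $\gamma,\delta>-1$. The table also defines two auxiliary functions $\sigma\le\rho$.

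| law | $I$ | $\omega(x)$ | $\sigma(x)$ | $\rho(x)$ |
|---|---|---|---|---|
| normal | $\mathbb R$ | $e^{-x^2/2}$ | $1$ | $1$ |
| Gamma | $(0,\infty)$ | $x^\gamma e^{-x}$ | $x$ | $x$ |
| Beta | $(-1,1)$ | $(1-x)^\gamma(1+x)^\delta$ | $1-x^2$ | $1$ |

Put $\rho^{\alpha/2}(z)=\prod_i\rho_i(z_i)^{\alpha_i/2}$. For a separable Hilbert space $X$, write $L^2(X)=L^2(U,\mu;X)$. Let $H^k_\rho(X)$ consist of the functions $f\colon U\to X$ with weak derivatives up to order $k$ and
$$\|f\|_{H^k_\rho(X)}^2=\sum_{|\alpha|\le k}\|\rho^{\alpha/2}\partial^\alpha f\|_{L^2(X)}^2<\infty .$$
Let $\mathcal P_n$ be the space of polynomials of total degree at most $n$.

### The equation

Let $V\hookrightarrow H$ be separable Hilbert spaces with $V$ dense in $H$. We use complex scalars; in the real case, complexify. Let $(a_z)_{z\in U}$ be sesquilinear forms on $V$, and let $k\ge1$ be an integer. The standing assumption is:

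**(A)** For all $u,v\in V$, the function $z\mapsto a_z(u,v)$ is of class $C^k$. There are $\kappa,K>0$ such that, for almost every $z$, the form $a_z$ is symmetric and $\kappa\|v\|_V^2\le a_z(v,v)\le K\|v\|_V^2$ for all $v\in V$.

By continuity, symmetry and these bounds hold for every $z\in U$. Let $A(z)$ be the self-adjoint operator in $H$ associated with $a_z$.

Norms and inner products without a subscript are those of $L^2(H)$. On $L^2(V)$ define
$$\mathbf a(u,v)=\int_U a_z(u(z),v(z))\,d\mu(z).$$
The associated self-adjoint operator $A$ in $L^2(H)$ is positive and boundedly invertible. It and its powers act pointwise: $(A^\theta u)(z)=A(z)^\theta u(z)$. We approximate $u(t)=e^{-tA}u_0$.

### The scheme

For a closed subspace $W\subset L^2(V)$, let $P_W$ be the orthogonal projection of $L^2(H)$ onto the closure of $W$ in $L^2(H)$. Let $A_W$ be the positive self-adjoint operator in that closure associated with $\mathbf a|_{W\times W}$. Given closed subspaces $V_m\subset V$, we write

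- $A_m,\ P_m$ when $W=L^2(V_m)$;
- $A_{n,m},\ P_{n,m}$ when $W=\mathcal P_n\otimes V_m$.

Let $r$ be a rational function. For steps $\tau_1,\dots,\tau_J\ge0$, put $t=\sum_j\tau_j$ and $\tau=\max_j\tau_j$. The fully discrete solution is
$$u_{n,m,\tau}(t)=\prod_{j=1}^J r(-\tau_jA_{n,m})\,P_{n,m}u_0 .$$
This is the scheme of [KS], where it is written in coordinates with respect to an orthonormal basis of $\mathcal P_n$.

### The known result

**Theorem 1** (Klioba and Seifert [KS, Theorem 5.29, announced as Theorem 1.1]). *Let $\ell\ge1$ be an integer, let $s,p_x,p_t>0$, and put $s_*=\max\{s+1,p_t\}$. Assume (A) with $k=2\ell$, and let $V\hookrightarrow H$ be compact. Assume the following for almost every $z$, with constants independent of $z$.*

1. *For $0<\theta\le s_*$, the space $D^\theta=\operatorname{dom}A(z)^\theta$ does not depend on $z$, and $\|A(z)^\theta v\|_H$ is equivalent to a fixed norm $\|v\|_{D^\theta}$.*
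2. *For $|\alpha|\le2\ell$, $u\in D^1$ and $v\in V$, we have $|\rho^{\alpha/2}\partial_z^\alpha a_z(u,v)|\le C\|u\|_{D^1}\|v\|_H$.*
3. *For $g\in D^s$ and $m\ge1$, the Galerkin solution in $V_m$ of $A(z)y=g$ has $H$-error at most $Cm^{-p_x}\|g\|_{D^s}$.*
4. *The function $r$ is A-stable and of order $p_t$. That is, $|r(\zeta)|<1$ for $\operatorname{Re}\zeta<0$, and $r(\zeta)=e^\zeta+O(|\zeta|^{p_t+1})$ as $\zeta\to0$.*

*Then for every $T>0$ there are $C,\tau_0>0$ such that*
$$\|u_{n,m,\tau}(t)-u(t)\|\le Cn^{-\ell}\|u_0\|_{H^{2\ell}_\rho(D^1)}+C\,(m^{-p_x}+\tau^{p_t})\,\|u_0\|_{L^2(D^{s_*})}$$
*for all $n,m\ge1$, $t\le T$, $\tau\le\tau_0$ and $u_0\in H^{2\ell}_\rho(D^1)\cap L^2(D^{s_*})$.*

Hypothesis 1 is stated in [KS] for one exponent $\bar s\ge s_*$, and the spaces with smaller exponents are defined there by interpolation. Hypotheses 3 and 4 are phrased there in words. Section 5 shows that their alternative readings are also covered.

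The only earlier proof I know is that of [KS]. Its steps are as follows.

- It bounds the parameter derivatives of the resolvent, of $e^{-tA(z)}$ and of $tA(z)e^{-tA(z)}$, and lifts these bounds to Sobolev spaces.
- It proves a quantitative Trotter–Kato theorem for the chaos approximation, using a five-term error decomposition and an energy estimate.
- It studies the domain of the coupled chaos operator and bounds its fractional powers.
- It applies to the coupled system a fully discrete error theorem, quoted as a version of [T, Theorem 7.8]. This requires a stationary error estimate for that system, uniformly in $n$.

### What is new

We prove the following stronger theorem in Sections 2–4 and deduce Theorem 1 in Section 5.

**Theorem 2.** *Let $s\ge0$ and $p>0$. Assume (A) and the following.*

**(B)** *For $1\le|\alpha|\le k$, almost every $z$, and all $u,v\in V$,*
$$|\rho^{\alpha/2}\partial_z^\alpha a_z(u,v)|\le M\|u\|_V\|v\|_V .$$

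**(S)** *For all $g\in\operatorname{dom}A^s$, we have $\|(A^{-1}-A_m^{-1}P_m)g\|\le\varepsilon_m\|A^sg\|$.*

**(R)** *We have $|r(-x)|\le1$ for $x\ge0$, and $r(-x)=e^{-x}+O(x^{p+1})$ as $x\downarrow0$.*

*Then, for all $n,m\ge1$, all step sequences, and all $u_0$ for which the right side is finite,*
$$\|u_{n,m,\tau}(t)-u(t)\|\le C\Big(n^{-k/2}\|u_0\|_{H^k_\rho(H)}+\varepsilon_m\|A^{s+1}u_0\|+\tau^p\|A^pu_0\|\Big).$$
*The constant $C$ depends only on $\mu,k,\kappa,K,M,r,p$.*

Thus $H^{2\ell}_\rho(H)$ replaces $H^{2\ell}_\rho(D^1)$, and there is no $T$ or $\tau_0$. Compactness and common operator domains are not assumed.

Two observations remove all four steps listed above.

1. **Compare with the solution that is discretized in space only.** Condition (B) passes to every subspace $V_m$. So the Galerkin resolvent is smooth in $z$ uniformly in $m$, and Céa's lemma gives the chaos error.
2. **Bound the time-stepping error by $(I-e^{-\tau A_{n,m}})^q$**, for an integer $q\ge p$, instead of by $(\tau A_{n,m})^p$. This is a finite combination of values of the semidiscrete semigroup, which have already been compared with the exact solution. No estimate for powers of a discrete operator is needed.

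**Credit.** The individual tools are classical. Passing from resolvent errors to semigroup errors by a contour integral is the method of Fujita and Mizutani [FM]. For Ritz projections and spectral estimates of rational schemes, see [BBT, T]. Differentiating a parametric variational problem is standard; see [BNT]. Jin and Ma [JM] discretize in space and time before randomness for hyperbolic problems, with mesh-dependent constants. The differences $(I-e^{-\tau A})^q$ are the usual measure of smoothness in semigroup approximation theory [BB], although I know of no earlier use of them as in Lemma 5. Lemma 3 is classical [CQ, F], and Section 5 uses an argument of Krein and Lax [L]. Both are proved here.

Beyond textbook analysis, we use only the completeness and the differential equations of the classical orthogonal polynomials [Sz]. No result of [KS] is used. In Sections 2–4, the letters $c,C$ denote positive constants depending only on the quantities listed in Theorem 2.

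## 2. Polynomial approximation

**Lemma 3.** *For every separable Hilbert space $X$, every $f\in H^k_\rho(X)$ and every $n\ge1$,*
$$\operatorname{dist}_{L^2(X)}(f,\mathcal P_n\otimes X)\le Cn^{-k/2}\|f\|_{H^k_\rho(X)},$$
*where $C$ depends only on $\mu$ and $k$.*

*Proof.* By expanding in an orthonormal basis of $X$ and summing squares, we may take $X=\mathbb C$.

First let $N=1$. The orthonormal Hermite, Laguerre or Jacobi polynomials $\varphi_j$ form a basis of $L^2(\omega)$ and satisfy
$$-(\sigma\omega\varphi_j')'=\nu_j\,\omega\varphi_j .$$
Here $\nu_j=j$ in the first two cases and $\nu_j=j(j+\gamma+\delta+1)$ in the third. So $\nu_j\ge cj$.

Let $f\in L^2(\omega)$ with $f'\in L^2(\sigma\omega)$, and put $\hat f_j=\int f\varphi_j\omega$. The function $g=\sigma\omega f\varphi_j'$ has an integrable derivative, so it has limits at both ends of $I$. These limits vanish, because $g/\sigma$ is integrable while $1/\sigma$ is not integrable near either end. Hence $\int g'=0$, that is,
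$$\int f'\varphi_j'\,\sigma\omega=\nu_j\hat f_j .$$
Taking $f=\varphi_i$ shows that the functions $\nu_j^{-1/2}\varphi_j'$, $j\ge1$, are orthonormal in $L^2(\sigma\omega)$. Bessel's inequality then gives
$$\sum_j\nu_j|\hat f_j|^2\le\|f'\|_{L^2(\sigma\omega)}^2 .$$

Let $E_d(f;\omega)$ be the $L^2(\omega)$-distance from $f$ to the polynomials of degree less than $d$, with $E_0$ the norm. Subtracting such a polynomial from $f$ does not change $\hat f_j$ for $j\ge d$. Therefore
$$E_d(f;\omega)\le Cd^{-1/2}E_{d-1}(f';\sigma\omega)\qquad(d\ge1).$$
The weight $\sigma\omega$ is again of a type in the table, so for $d\ge k$ we can iterate $k$ times. Since $\sigma\le\rho$, this gives
$$E_d(f;\omega)\le Cd^{-k/2}\|f\|_{H^k_\rho}.$$
For $1\le d<k$ this bound is trivial.

For general $N$, put $d=\lfloor n/N\rfloor+1$. Let $\Pi_i$ be the orthogonal projection onto polynomials of degree less than $d$, acting in the variable $z_i$. Then $\Pi_1\cdots\Pi_Nf\in\mathcal P_n$, and
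$$\|f-\Pi_1\cdots\Pi_Nf\|_{L^2(\mu)}\le\sum_i\|f-\Pi_if\|_{L^2(\mu)}.$$
Apply the one-dimensional bound and Fubini's theorem to each term. ∎

## 3. Randomness and space

**Proposition 4.** *Under (A), (B) and (S),*
$$\sup_{t\ge0}\|e^{-tA_{n,m}}P_{n,m}u_0-e^{-tA}u_0\|\le C\eta,\qquad \eta:=n^{-k/2}\|u_0\|_{H^k_\rho(H)}+\varepsilon_m\|A^{s+1}u_0\| .$$

*Proof.* Fix $\lambda=|\lambda|e^{\mathrm i\vartheta}\ne0$ with $|\vartheta|\le3\pi/4$, and put
$$w=(\lambda+A)^{-1}u_0,\qquad w_m=(\lambda+A_m)^{-1}P_mu_0,\qquad w_{n,m}=(\lambda+A_{n,m})^{-1}P_{n,m}u_0 .$$
Steps 1 and 2 below prove the stationary estimate
$$|\lambda|\,\|w-w_{n,m}\|\le C\eta. \tag{1}$$
Both use the fact that, for $x,y\ge0$,
$$\operatorname{Re}\big(e^{-\mathrm i\vartheta/2}(\lambda x+y)\big)=\cos(\vartheta/2)\,(|\lambda|x+y)\ge\tfrac13(|\lambda|x+y). \tag{2}$$
In particular, $\lambda(\lambda+B)^{-1}$ has norm at most $3$ for every self-adjoint $B\ge0$.

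**Step 1: space.** Let $y=A_m^{-1}P_mAw$ be the Ritz projection of $w$. Since $u_0=\lambda w+Aw$,
$$(\lambda+A_m)(w_m-y)=P_mu_0-\lambda y-P_mAw=\lambda P_m(w-y).$$
So $\|w_m-y\|\le3\|w-y\|$. Applying (S) with $g=Aw$, we obtain
$$\|w-w_m\|\le4\|w-y\|\le4\varepsilon_m\|A^{s+1}w\|\le12\,|\lambda|^{-1}\varepsilon_m\|A^{s+1}u_0\|. \tag{3}$$

**Step 2: randomness.** Let $V^\lambda$ be $V$ with the norm $\|v\|_\lambda^2=|\lambda|\|v\|_H^2+\|v\|_V^2$. Put $b_z(u,v)=\lambda(u,v)_H+a_z(u,v)$. By (A) and (2),
$$|b_z(u,v)|\le C\|u\|_\lambda\|v\|_\lambda,\qquad \operatorname{Re}\big(e^{-\mathrm i\vartheta/2}b_z(v,v)\big)\ge c\|v\|_\lambda^2, \tag{4}$$
uniformly in $z$ and $\lambda$. The integrated form $\mathbf b=\lambda(\cdot,\cdot)+\mathbf a$ satisfies the same bounds on $L^2(V^\lambda)$.

The functions $w_m$ and $w_{n,m}$ are the Galerkin solutions of $\mathbf b(w,v)=(u_0,v)$ in $L^2(V_m)$ and in its subspace $\mathcal P_n\otimes V_m$. So their difference $e$ satisfies $\mathbf b(e,e)=\mathbf b(e,w_m-v)$ for every $v\in\mathcal P_n\otimes V_m$. With (4), this gives Céa's inequality
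$$\|w_m-w_{n,m}\|_{L^2(V^\lambda)}\le C\operatorname{dist}_{L^2(V^\lambda)}(w_m,\mathcal P_n\otimes V_m). \tag{5}$$

Suppose first that $\dim V_m<\infty$. For almost every $z$,
$$b_z(w_m(z),v)=(u_0(z),v)_H\qquad(v\in V_m).$$
This is a linear system whose matrix is invertible and of class $C^k$ on $U$. Hence $w_m$ has weak derivatives up to order $k$. For $|\alpha|\le k$, Leibniz' rule gives
$$b_z(\partial^\alpha w_m,v)=(\partial^\alpha u_0,v)_H-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta(\partial^\beta a_z)(\partial^{\alpha-\beta}w_m,v).$$
Multiply by $\rho^{\alpha/2}$ and take $v=\rho^{\alpha/2}\partial^\alpha w_m(z)$. By (4), (B) and $\|v\|_H\le|\lambda|^{-1/2}\|v\|_\lambda$, we get, almost everywhere,
$$c\,\|\rho^{\alpha/2}\partial^\alpha w_m\|_\lambda\le|\lambda|^{-1/2}\|\rho^{\alpha/2}\partial^\alpha u_0\|_H+M\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\|\rho^{(\alpha-\beta)/2}\partial^{\alpha-\beta}w_m\|_\lambda .$$
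Taking $L^2(\mu)$-norms and using induction on $|\alpha|$ yields
$$\|w_m\|_{H^k_\rho(V^\lambda)}\le C|\lambda|^{-1/2}\|u_0\|_{H^k_\rho(H)}.$$
Now apply (5) and Lemma 3 with $X=(V_m,\|\cdot\|_\lambda)$:
$$\|w_m-w_{n,m}\|\le|\lambda|^{-1/2}\|w_m-w_{n,m}\|_{L^2(V^\lambda)}\le C|\lambda|^{-1}n^{-k/2}\|u_0\|_{H^k_\rho(H)}. \tag{6}$$

The proof of (6) did not use (S), and its constant does not depend on the subspace. If $\dim V_m=\infty$, apply (6) to increasing finite-dimensional subspaces $X_i\subset V_m$ with dense union. By Céa's inequality, the Galerkin solutions in $L^2(X_i)$ and $\mathcal P_n\otimes X_i$ converge to $w_m$ and $w_{n,m}$. So (6) holds in general.

Together, (3) and (6) prove (1).

**Step 3: the contour integral.** Let $\Gamma$ be the curve $\zeta=1-|\xi|+\mathrm i\xi$, $\xi\in\mathbb R$, oriented upwards. It avoids $0$ and lies in the sector $|\arg\zeta|\le3\pi/4$. For self-adjoint $B\ge0$ and $t>0$, Cauchy's formula and the spectral theorem give
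$$e^{-tB}=\frac1{2\pi\mathrm i}\int_\Gamma e^\zeta(\zeta+tB)^{-1}\,d\zeta .$$
With $\lambda=\zeta/t$ we have $(\zeta+tB)^{-1}=\zeta^{-1}\lambda(\lambda+B)^{-1}$. Use this for $B=A$ and $B=A_{n,m}$, subtract, and apply (1):
$$\|e^{-tA_{n,m}}P_{n,m}u_0-e^{-tA}u_0\|\le C\eta\int_\Gamma\frac{|e^\zeta|}{|\zeta|}\,|d\zeta| .$$
The integral is finite and does not depend on $t$. The case $t=0$ follows by continuity. ∎

If $V_m=V$, Step 1 is not needed. So the chaos approximation alone converges at the rate $n^{-k/2}$, uniformly in $t\ge0$, for every $u_0\in H^k_\rho(H)$.

## 4. Time stepping

**Lemma 5.** *Assume (R). Let $W\subset L^2(V)$ be any closed subspace, and write $B=A_W$ and $P=P_W$. For $u_0\in\operatorname{dom}A^p$, put*
$$E=\sup_{t'\ge0}\|e^{-t'B}Pu_0-e^{-t'A}u_0\| .$$
*Then, for every step sequence,*
$$\Big\|\prod_{j=1}^Jr(-\tau_jB)\,Pu_0-e^{-tA}u_0\Big\|\le C\big(E+\tau^p\|A^pu_0\|\big),$$
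*where $C$ depends only on $r$ and $p$.*

*Proof.* Put $q=\lceil p\rceil\ge1$ and $g(x)=\prod_jr(-\tau_jx)-e^{-tx}$. We claim that
$$|g(x)|\le C(1-e^{-\tau x})^q\qquad(x\ge0). \tag{7}$$

The function $r(-x)-e^{-x}$ is analytic at $0$. Its order of vanishing there is an integer, so by (R) it is at least $q+1\ge2$. Hence there is $x_0\in(0,1]$ such that
$$|r(-x)-e^{-x}|\le Cx^{q+1}\quad\text{and}\quad|r(-x)|\le e^{-x/2}\qquad(0\le x\le x_0).$$
If $\tau x\le x_0$, replace the factors $r(-\tau_jx)$ by $e^{-\tau_jx}$ one at a time. This gives
$$|g(x)|\le C\sum_j(\tau_jx)^{q+1}e^{-(t-\tau_j)x/2}\le C(\tau x)^q\,tx\,e^{-tx/2}\le C(\tau x)^q ,$$
and $\tau x\le2(1-e^{-\tau x})$ in this range. If $\tau x>x_0$, then $|g(x)|\le2$ and $1-e^{-\tau x}\ge1-e^{-x_0}$. This proves (7).

By (7) and the spectral theorem, the error in the lemma is at most
$$E+\|g(B)Pu_0\|\le E+C\|(I-e^{-\tau B})^qPu_0\| .$$
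The binomial theorem gives
$$(I-e^{-\tau B})^qPu_0=(I-e^{-\tau A})^qu_0+\sum_{j=0}^q(-1)^j\binom qj\big(e^{-j\tau B}Pu_0-e^{-j\tau A}u_0\big).$$
The sum has norm at most $2^qE$. The first term on the right has norm at most $\tau^p\|A^pu_0\|$, because $(1-e^{-x})^q\le(1-e^{-x})^p\le x^p$ for $x\ge0$. ∎

**Proof of Theorem 2.** Apply Lemma 5 with $W=\mathcal P_n\otimes V_m$, and bound $E$ by Proposition 4. ∎

## 5. Proof of Theorem 1

We check the hypotheses of Theorem 2 with $k=2\ell$ and $p=p_t$.

Hypothesis 4 gives (R). By hypothesis 1, for $0<\theta\le s_*$ we have $\operatorname{dom}A^\theta=L^2(D^\theta)$, and $\|A^\theta g\|$ is equivalent to $\|g\|_{L^2(D^\theta)}$. The value of $A_m^{-1}P_mg$ at $z$ is the Galerkin solution in $V_m$ of $A(z)y=g(z)$. So squaring and integrating hypothesis 3 gives (S) with $\varepsilon_m=Cm^{-p_x}$.

It remains to prove (B). Fix $z$ outside the exceptional null set and $|\alpha|\le2\ell$, and put $h=\rho^{\alpha/2}\partial^\alpha a_z$. Each derivative of $a_z$ is a pointwise limit of difference quotients of a derivative of lower order. By induction and the uniform boundedness principle, $h$ is a bounded symmetric form on $V$. We need a bound independent of $z$.

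Write $h(u,v)=a_z(u,Sv)$, where $S$ is bounded and self-adjoint on the Hilbert space $(V,a_z)$. By hypotheses 1 and 2, there is $L>0$, independent of $z$, such that
$$|(A(z)u,Sv)_H|=|h(u,v)|\le L\|A(z)u\|_H\|v\|_H\qquad(u\in D^1,\ v\in V).$$
Since $A(z)$ maps $D^1$ onto $H$, it follows that $\|Sv\|_H\le L\|v\|_H$ for all $v\in V$. Hence, for $u\in D^1$ and all $j\ge1$,
$$a_z(u,S^{2j}u)=(A(z)u,S^{2j}u)_H\le L^{2j}\|A(z)u\|_H\|u\|_H .$$
The left side is the $2j$-th moment of the spectral measure of $S$ at $u$. That measure is therefore supported in $[-L,L]$. Since $D^1$ is dense in $V$, the norm of $S$ on $(V,a_z)$ is at most $L$. This is (B) with $M=KL$.

Theorem 2 now applies. Its estimate implies that of Theorem 1, because
$$\|u_0\|_{H^{2\ell}_\rho(H)}\le C\|u_0\|_{H^{2\ell}_\rho(D^1)},\qquad\|A^{s+1}u_0\|+\|A^{p_t}u_0\|\le C\|u_0\|_{L^2(D^{s_*})}.\qquad∎$$

**Remark (alternative readings of hypotheses 3 and 4).** We stated these hypotheses in the sense in which they appear in [KS, Sections 6 and 3.2]. Two other readings lead to the same conclusion.

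(a) Suppose the stationary estimate is assumed for the coupled chaos systems, uniformly in $n$. That is, for $g\in\mathcal P_n\otimes D^s$, the Galerkin solutions of $Ay=g$ in $\mathcal P_n\otimes V$ and $\mathcal P_n\otimes V_m$ differ by at most $Cm^{-p_x}\|g\|_{L^2(D^s)}$. Fix a polynomial $g$ and let $n\to\infty$. By Céa's inequality, the two solutions converge to $A^{-1}g$ and $A_m^{-1}P_mg$. Density of the polynomials then gives (S).

(b) Suppose "order $p_t$" means only that the time-stepping scheme converges with that order, on a dense set of initial values, for some $A_{n,m}$ with $V_m\ne\{0\}$. By compactness, this operator has an eigenvector. Taking components along it gives
$$r(-x/J)^J=e^{-x}+O(J^{-p_t})\qquad(J\to\infty)$$
for every $x>0$. Convergence forces $r(0)=r'(0)=1$. So $\log r(-x)=-x+c_0x^{q+1}+O(x^{q+2})$ near $0$, for some $c_0\ne0$ and some integer $q\ge1$. The error above is then asymptotic to $c_0e^{-x}x^{q+1}J^{-q}$. Hence $q\ge p_t$, which is the order condition in hypothesis 4.
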